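\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\ECA}{\mathcal{ECA}}
\newcommand{\CQ}{\mathcal{CQ}}
\newcommand{\hh}{[[\hbar]]}
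\newcommand{\pont}{\Pi}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{The first Pontryagin class and chiral quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Bressler's calculation of the class of the stack of chiral differential operators from cotangent bundles to all smooth symplectic varieties. The first Pontryagin class obstructs chiral quantization, and it is the only obstruction for varieties which are affine, projective or two-dimensional. In the affine case we classify all chiral quantizations by a period map. In every even dimension greater than two we exhibit a variety with vanishing Pontryagin class and no chiral quantization.
\end{abstract}

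\maketitle

\section{Introduction}

\subsection{Chiral quantization}
Let $Y$ be a smooth complex algebraic variety with a symplectic form $\omega$. The functions on the arc space of $Y$ form a sheaf $\cJ$ of vertex Poisson algebras on $Y$. A \emph{chiral quantization} of $Y$ is a deformation of $\cJ$ to a sheaf of $\hbar$-adic vertex algebras (Definition \ref{def:quant}). It is \emph{graded} if the weight grading of $\cJ$ deforms with it.

Following \cite{Bre}, we call $\pont(Y)=2\ch_2(\Omega^1_Y)$ the first Pontryagin class of $Y$. It lies in $H^2(Y;\Omega^2\to\Omega^{3,cl})$, which is a subgroup of $H^4(Y;\Omega^{\geq2})$. If $Y$ is affine, the latter group is $H^4_{dR}(Y)$.

\subsection{Cotangent bundles}
A sheaf of chiral differential operators on a variety $X$ yields, by the Rees construction and microlocalization, a chiral quantization of $T^*X$ (see \cite{GMS,AKM}). Such sheaves form a torsor under the Picard stack $\ECA_X$ of exact Courant algebroids. By \cite[Theorem 5.1]{Bre}, the class of this torsor is $\ch_2(\Omega^1_X)$; see also \cite{GMS,BD}. These results use the fact that an algebra of chiral differential operators is generated by a vertex algebroid on $X$. For a general symplectic variety there is no such description, and there is a possible obstruction at every order in $\hbar$.

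\subsection{The Pontryagin class of a symplectic variety as an obstruction}
We prove the following.
\begin{enumerate}
\item Graded chiral quantizations of $Y$, with morphisms taken modulo $\hbar^2$, give rise to an $\ECA_Y$-torsor of class $\frac12\ch_2(\Omega^1_Y)$. If $Y$ has any chiral quantization, then $\pont(Y)=0$ (Theorem \ref{thm:main}).
\item Conversely, $\pont(Y)=0$ implies that a chiral quantization exists if $Y$ is affine, projective or two-dimensional (Theorem \ref{thm:exist}).
\item If $Y$ is affine and $\pont(Y)=0$, a period map identifies the set of isomorphism classes of chiral quantizations with an explicit affine space under $\hbar H^2_{dR}(Y)\hh\oplus H^3_{dR}(Y)\hh$. The graded ones form an affine space under $H^3_{dR}(Y)$ (Theorem \ref{thm:period}).
\item The converse in (2) fails without a hypothesis on $Y$. There are quasi-projective counterexamples in every even dimension $\geq4$ (Theorem \ref{thm:counter}).
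\end{enumerate}
For $Y=T^*X$ the class in (1) is the pull-back of Bressler's class $\ch_2(\Omega^1_X)$. Restricting to the zero section, we see that $T^*X$ has a chiral quantization of any kind only if $X$ carries chiral differential operators.

\subsection{Earlier work}
The closest result is due to Butson and Nair \cite[Theorem 1.2]{BN}. For affine $Y$ it places an obstruction in $H^4_{dR}(Y)$ at each order in $\hbar$, without saying what these obstructions are, and describes the choices at each order by $H^3_{dR}(Y)$. They propose the construction of a chiral period map as a problem. Statements (1)--(3) decide the existence question and construct this map. Our factor $H^2_{dR}(Y)$, which records deformations of $\omega$, does not appear in their statement. We do not use their results.

Khan \cite{Kh} has found a vertex Poisson algebra of differential polynomials which cannot be quantized; it is not the arc algebra of a Poisson variety. Sheaves of $\hbar$-adic vertex algebras attached to hypertoric and quiver varieties are constructed in \cite{Ku,AFM,CSYZ}, where additional fields are used to cancel the anomaly.

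Our method is that of Fedosov \cite{Fe} and Bezrukavnikov--Kaledin \cite{BK}, with the $\beta\gamma$-system in place of the Weyl algebra. The cocycle in Lemma \ref{lem:anomaly} extends to all Hamiltonians the cocycle on vector fields found in \cite{MSV}, whose relation to $\ch_2$ through formal geometry is treated in \cite{GGW}. Standard facts about jets are collected in Appendix \ref{app}.

\section{Chiral quantizations}

\subsection{Arc algebras}
Varieties are separated and connected, and sheaves are taken in the Zariski topology. We write $X_f=\{f,\cdot\}$, so that $\iota_{X_f}\omega=-df$. Our reference for vertex algebras is \cite{Kac}. A commutative vertex algebra is the same as a commutative algebra with a derivation $\partial$. A vertex Poisson algebra has, in addition, a Lie conformal bracket $\{u_\lambda v\}$ which satisfies the Leibniz rule in $v$.

Let $\cJ=\bigoplus_{w\geq0}\cJ_w$ be the sheaf of differential algebras freely generated by $\cO_Y$. In \'etale coordinates $\cJ=\cO_Y[\partial^rx^i:r\geq1]$, and $\partial^rx^i$ has \emph{weight} $r$. Each $\cJ_w$ is a vector bundle, $\cJ_0=\cO_Y$ and $\cJ_1=\Omega^1_Y$. The rule $\{f_\lambda g\}=\{f,g\}$ for $f,g\in\cO_Y$ makes $\cJ$ a vertex Poisson algebra \cite{Ar}.

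\begin{definition}\label{def:quant}
A \emph{quantization} of a vertex Poisson algebra $J$ is a topologically free $\C\hh$-module $V$ with a vacuum and $\C\hh$-bilinear operations ${}_{(k)}$ which make each $V/\hbar^m$ a vertex algebra, together with an isomorphism of vertex algebras $V/\hbar\cong J$ under which
\[
\{u_\lambda v\}_\hbar:=\hbar^{-1}\sum_{k\geq0}\frac{\lambda^k}{k!}\,u_{(k)}v
\]
reduces to the bracket of $J$.

A \emph{chiral quantization} of $Y$ is a sheaf $\cV$ with such operations and a map $\cV\to\cJ$ which makes $\cV(U)$ a quantization of $\cJ(U)$ for each affine open $U$. Morphisms are required to induce the identity on $\cJ$. A \emph{graded} chiral quantization has, in addition, compatible $\mathbb Z$-gradings on the $\cV/\hbar^m$ which lift the weight grading, with $\hbar$ of degree $-1$ and ${}_{(k)}$ of degree $-k-1$.
\end{definition}

\subsection{Lifting morphisms}
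Let $U\subset Y$ be affine and let $\tau:\cJ(U)\to J$ be a morphism of vertex Poisson algebras. A \emph{derivation along $\tau$} is a linear map $X:\cJ(U)\to J$ which commutes with $\partial$ and satisfies the Leibniz rule. A \emph{biderivation along $\tau$} is a sesquilinear skew-symmetric map $\beta_\lambda:\cJ(U)^{\otimes2}\to J[\lambda]$ which satisfies the Leibniz rule in the second argument. We denote the differential of Lie conformal cochains by $\delta$. Thus
\[
(\delta X)_\lambda(u,v)=\{Xu\,{}_\lambda\,\tau v\}+\{\tau u\,{}_\lambda\,Xv\}-X\{u_\lambda v\},
\]
and $\delta\beta=0$ is the linearized Jacobi identity.

Let $V$ and $W$ be quantizations of $\cJ(U)$ and $J$. Suppose that $\phi:V\to W$ is a $\C\hh$-linear lift of $\tau$ which is a morphism of vertex algebras modulo $\hbar^m$, where $m\geq1$.

\begin{lemma}\label{lem:lift}
There is a biderivation $\beta$ along $\tau$ such that
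\begin{equation}\label{eq:defect}
\phi\{u_\lambda v\}_\hbar-\{\phi u\,{}_\lambda\,\phi v\}_\hbar\equiv\hbar^{m-1}\beta_\lambda(\bar u,\bar v)\pmod{\hbar^m},
\end{equation}
where bars denote reduction modulo $\hbar$. If $\beta=0$, then $\phi\bmod\hbar^m$ lifts to a morphism $V/\hbar^{m+1}\to W/\hbar^{m+1}$.
\end{lemma}
\begin{proof}
Let $\widetilde E\subset V/\hbar^{m+1}\times W/\hbar^{m+1}$ be the vertex subalgebra of pairs $(u,u')$ with $\phi u\equiv u'\bmod\hbar^m$, and put $E=\widetilde E/\hbar\widetilde E$. Since $V/\hbar^{m+1}$ is free over $\C[\hbar]/\hbar^{m+1}$, there is an exact sequence
\[
0\to J\xrightarrow{(0,\hbar^m)}E\to\cJ(U)\to0,
\]
and $\widetilde E=V/\hbar^{m+1}\times_{\cJ(U)}E$. The ideal $J$ has square zero and is central for the $\lambda$-bracket of $E$. Hence this bracket is a map $\cJ(U)^{\otimes2}\to J[\lambda]$, which we call $-\beta$. Evaluating it on $(u,\phi u)$ and $(v,\phi v)$ gives \eqref{eq:defect}. Double brackets vanish in $E$, so the noncommutative Wick formula reduces to the Leibniz rule for $\beta$.

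If $\beta=0$, then $E$ is a commutative differential algebra. As $U$ is smooth, the inclusion $\cO(U)\to\cJ(U)$ lifts to $E$. By the universal property of $\cJ(U)$ this lift extends to a section $\cJ(U)\to E$. The section gives a morphism $V/\hbar^{m+1}\to\widetilde E$, and we project to $W/\hbar^{m+1}$.
\end{proof}

\section{Quantizations and flat connections}

\subsection{Darboux trivializations}\label{ss:darboux}
Choose a torsor $p:S\to Y$ under a vector bundle such that $S$ is affine. This is possible by the Jouanolou--Thomason lemma \cite[\S4]{We}; if $Y$ is affine we may take $S=Y$. Sheaves on $S$ are regarded as sheaves on $Y$ by direct image.

Let $\widehat S$ be the completion of $S\times Y$ along the graph of $p$, and let $q:\widehat S\to Y$ be the second projection. For a vector bundle $\cE$ on $Y$ put $\cP(\cE)=q^*\cE$. Differentiation along $S$ is a flat connection $D$ on $\cP(\cE)$, and $(\Omega^\bullet_S\otimes\cP(\cE),D)$ is a resolution of $\cE$ (Lemma \ref{lem:jets}).

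Fix a \emph{Darboux trivialization}, that is, an isomorphism of Poisson $\cO_S$-algebras $\cP(\cO_Y)\cong\widehat{\Sym}(p^*\Omega^1_Y)$ which is the identity on associated graded algebras (Lemma \ref{lem:darboux}). A local symplectic basis $y^a$ of $p^*\Omega^1_Y$ then gives
\[
\sJ:=\bigoplus_w\cP(\cJ_w)=\cO_S[[y^a]][y^a_r:r\geq1],\qquad y^a_r=\partial^ry^a,\qquad\{y^a{}_\lambda y^b\}=\pi^{ab},
\]
where $(\pi^{ab})$ is constant and invertible. The map $\tau=q^*:\cJ\to\sJ$ is a morphism of vertex Poisson algebras.

\begin{notation}
Put $\sF=\sJ/(\cO_S+\partial\sJ)$ and $\fG^\bullet=\Omega^\bullet_S\otimes\sF$, a complex with differential $D$. A subscript $w$ denotes the component of weight $w$. For $\zeta\in\sF$ put $\ad_0\zeta=\{\zeta_\lambda\,\cdot\}|_{\lambda=0}$.
\end{notation}

Each weight component of $\sJ$ or $\sF$ is a product, indexed by the degree in the variables $y^a_r$, of vector bundles on $S$ associated with representations of the symplectic group. Hence these sheaves have no higher cohomology on $Y$ or on its affine open subsets. The same applies to the other sheaves of jets used below.

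\begin{lemma}\label{lem:poincare}
Let $U'\subset U$ be affine open subsets of $Y$, and consider $\tau:\cJ(U)\to\sJ(U')$.
\begin{enumerate}
\item A derivation $X$ along $\tau$ with $\delta X=0$ equals $\ad_0\zeta\circ\tau$ for a unique $\zeta\in\sF(U')$.
\item A biderivation $\beta$ along $\tau$ with $\delta\beta=0$ equals $\delta X$ for some derivation $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Locally on $Y$, a polyderivation along $\tau$ is determined by its values on \'etale coordinates $x^i$, and these are arbitrary subject to skew-symmetry. A continuous $\cO_S$-linear polyderivation of $\sJ$ is determined in the same way by its values on the formal coordinates $q^*x^i-p^*x^i$. Hence composition with $\tau$ identifies the two kinds of cochains, compatibly with $\delta$.

Now consider the complex of polyderivations of $J=\C[y^a_r:r\geq0]$, with $J/\partial J$ in degree zero. The matrix $(\pi^{ab})$ identifies it with the variational complex, that is, with the de Rham complex of $J$ modulo the image of $\partial$ (see \cite{BDK,DK}). Contraction with the Euler field $\sum y^a_r\,\partial/\partial y^a_r$ commutes with $\partial$, so Cartan's formula shows that the only cohomology is $\C$ in degree zero. The complex is a direct sum, according to weight and degree, of complexes of finite-dimensional representations of the symplectic group. Exactness is preserved by forming associated bundles, by taking sections over the affine variety $p^{-1}U'$, and by taking products over degrees and sums over weights.
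\end{proof}

\subsection{The $\beta\gamma$-system}
Define operations on $\sW=\sJ\hh$ by Wick's formula
\begin{multline}\label{eq:wick}
\sum_ku_{(k)}v\,z^{-k-1}=\\
\mathrm{mult}\circ(e^{z\partial}\otimes1)\circ
\exp\Bigl(\hbar\sum_{r,s\geq0}\pi^{ab}\frac{(-1)^r(r+s)!}{z^{r+s+1}}
\frac{\partial}{\partial y^a_r}\otimes\frac{\partial}{\partial y^b_s}\Bigr)(u\otimes v).
\end{multline}
On polynomials this is the usual $\beta\gamma$-system. For fixed weights and modulo a power of $\hbar$ the operations are bidifferential operators, so the axioms hold for power series by continuity. The formula does not depend on the symplectic basis. Thus $\sW(U)$ is a graded quantization of $\sJ(U)$ for $U$ affine.

The operators $\ad u=\hbar^{-1}u_{(0)}$ are derivations of $\sW$. They induce a Lie bracket on $\sF\hh$,
\[
[u,v]=\hbar^{-1}u_{(0)}v=\sum_{k\geq0}\hbar^k[u,v]_k,
\]
where $[\ ,\ ]_k$ raises the total weight by $k$. We extend it to $\fG^\bullet\hh$. A \emph{gauge transformation} is an automorphism $\exp(\ad\zeta)$ of $\sW$ with $\zeta\in\hbar\sF\hh$.

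\begin{lemma}\label{lem:expansion}
Let $U'\subset U$ be affine open subsets and let $V$ be a quantization of $\cJ(U)$.
\begin{enumerate}
\item There is a morphism $\phi:V\to\sW(U')$ which lifts $\tau$.
\item Any two such morphisms differ by a unique gauge transformation over $U'$.
\item Every $\C\hh$-linear derivation of vertex algebras $V\to\sW(U')$ along $\phi$ equals $\ad\zeta\circ\phi$ for a unique $\zeta\in\sF(U')\hh$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $\phi$ is a morphism modulo $\hbar^m$, and let $\beta$ be as in Lemma \ref{lem:lift}. If $m=1$, then $\beta=0$ because $\tau$ preserves brackets. If $m\geq2$, the Jacobi identities for $\{\ {}_\lambda\ \}_\hbar$ in $V$ and $\sW$, together with \eqref{eq:defect}, give $\delta\beta=0$. Write $\beta=\delta X$ by Lemma \ref{lem:poincare}. Since $2(m-1)\geq m$, the map $u\mapsto\phi u+\hbar^{m-1}X\bar u$ is again a morphism modulo $\hbar^m$, and its biderivation is $\beta-\delta X=0$. It therefore lifts modulo $\hbar^{m+1}$. This step does not change $\phi$ modulo $\hbar^{m-1}$, so the process converges.

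(2) If two morphisms agree modulo $\hbar^m$, the leading coefficient of their difference is a derivation $X$ along $\tau$. Both preserve $\{\ {}_\lambda\ \}_\hbar$, so $\delta X=0$ and $X=\ad_0\zeta\circ\tau$. Composing one of them with $\exp(\hbar^m\ad\zeta)$ makes them agree modulo $\hbar^{m+1}$, and we iterate. Uniqueness follows from the uniqueness in Lemma \ref{lem:poincare}, applied to leading coefficients.

(3) The leading coefficient of such a derivation is again of the form $\ad_0\zeta\circ\tau$ for a unique $\zeta$. Subtract the corresponding multiple of $\ad\zeta\circ\phi$ and iterate.
\end{proof}

\subsection{Flat connections}
In a local symplectic basis let $d$ denote differentiation of the coefficients in $\cO_S$. Both $d$ and $D$ preserve the weights and the bracket of $\sJ$. Hence
\[
D=d+\ad_0\theta,\qquad\theta\in\fG^1_0,\qquad d\theta+\tfrac12[\theta,\theta]_0=0.
\]
A change of basis changes $\theta$ by a form with values in quadratic polynomials in the $y^a$. For such polynomials $\ad=\ad_0$, by \eqref{eq:wick}. Therefore $D_\hbar=d+\ad\theta$ is a globally defined connection on $\sW$, and it acts by derivations. Its curvature is $\ad\kappa$, where
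\[
\kappa=\sum_{k\geq1}\hbar^k\kappa^{(k)},\qquad\kappa^{(k)}=\tfrac12[\theta,\theta]_k\in\fG^2_k(Y).
\]

For $\eta=\sum_{k\geq1}\hbar^k\eta^{(k)}\in\hbar\fG^1(Y)\hh$ put
\[
D_\eta=D_\hbar+\ad\eta,\qquad K(\eta)=\kappa+D_\hbar\eta+\tfrac12[\eta,\eta].
\]
Then $D_\eta^2=\ad K(\eta)$, and the Bianchi identity $D_\eta K(\eta)=0$ holds. We call $\eta$ \emph{flat} if $K(\eta)=0$. Conjugation of $D_\eta$ by $\exp(\ad\zeta)$ replaces $\eta$ by $\eta-D_\eta\zeta-\frac12[\zeta,D_\eta\zeta]-\cdots$. We call $\eta$ or $\zeta$ \emph{graded} if its coefficient of $\hbar^k$ has weight $k$ for every $k$.

\begin{proposition}\label{prop:equiv}
The assignment $\eta\mapsto\cV_\eta=\ker(D_\eta:\sW\to\Omega^1_S\otimes\sW)$ is an equivalence from the groupoid of flat elements and gauge transformations to the groupoid of chiral quantizations of $Y$. The same holds for the graded versions. If $Y$ is affine, chiral quantizations of $Y$ are also equivalent, by taking global sections, to quantizations of $\cJ(Y)$.
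\end{proposition}
\begin{proof}
Let $\eta$ be flat and let $U$ be affine. The reduction modulo $\hbar$ of the complex $((\Omega_S^\bullet\otimes\sW)(U),D_\eta)$ is a resolution of $\cJ(U)$. Hence $\cV_\eta(U)$ is a quantization of $\cJ(U)$.

Let $\cV$ be any chiral quantization. By Lemma \ref{lem:expansion}, the lifts $\cV(U)\to\sW(U)$ of $\tau$ form a torsor under the gauge group of $U$, and each is compatible with a unique lift over any affine $U'\subset U$. Choose lifts on a finite affine cover. As $H^1(Y;\sF)=0$, they can be corrected, order by order in $\hbar$, to agree on overlaps. We obtain $\phi:\cV\to\sW$.

The map $D_\hbar\circ\phi$ is a derivation along $\phi$ with values in $\Omega^1_S\otimes\sW$, and it vanishes modulo $\hbar$. By Lemma \ref{lem:expansion}(3) there is a unique $\eta\in\hbar\fG^1(Y)\hh$ with $D_\eta\circ\phi=0$. Then $\ad K(\eta)\circ\phi=0$, so $\eta$ is flat. The morphism $\phi:\cV\to\cV_\eta$ is an isomorphism modulo $\hbar$, hence an isomorphism.

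By Lemma \ref{lem:expansion}(2), an isomorphism $\cV_\eta\to\cV_{\eta'}$ is induced by a unique gauge transformation. It takes $\eta$ to $\eta'$ by the uniqueness just proved.

For affine $Y$ the same argument, with no gluing, applies to a quantization of $\cJ(Y)$. In the graded case all choices made here and in Lemmas \ref{lem:lift} and \ref{lem:expansion} can be taken homogeneous.
\end{proof}

\section{The class of the stack of chiral quantizations}

\subsection{Weights at least two}

\begin{lemma}\label{lem:high}
\begin{enumerate}
\item Suppose that $H^i(Y;\cE)=0$ for all $i\geq2$ and all vector bundles $\cE$. If $K(\eta)$ vanishes in weights $0$ and $1$, then $\eta$ can be made flat by changing it in weights $\geq2$.
\item Suppose that $Y$ is affine. Two flat elements which agree in weights $0$ and $1$ are related by $\exp(\ad\zeta)$ for some $\zeta$ with components in weights $\geq2$ only.
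\end{enumerate}
Both statements also hold for graded elements.
\end{lemma}
\begin{proof}
For $w\geq2$ the sequence
\[
0\to\Omega^\bullet_S\otimes\sJ_{w-1}\xrightarrow{\partial}\Omega^\bullet_S\otimes\sJ_w\to\fG_w\to0
\]
is exact. Hence $H^i(\fG_w(Y))=0$ whenever $H^i(Y;\cJ_w)=H^{i+1}(Y;\cJ_{w-1})=0$.

In (1), the leading coefficient of $K(\eta)$ is $D$-closed by the Bianchi identity. It is therefore exact, and we remove it by changing $\eta$ at the same order in $\hbar$. In (2), the leading coefficient of the difference is $D$-closed, hence exact, and we remove it by a gauge transformation. Neither operation affects weights $0$ and $1$, so we may iterate.
\end{proof}

\subsection{Weights zero and one}\label{ss:low}
The de Rham complex of $\widehat S$ is the total complex of $\sA^{a,b}=\Omega^a_S\otimes\cP(\Omega^b_Y)$. Its differential is $D+d_y$, where $d_y$ is the differential along $Y$. The map $\partial:\sJ_0\to\sJ_1$ is $d_y$. For $w=0,1$ we may thus define
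\[
e:\fG^a_w\to\sA^{a,w+1},\qquad e(\sigma\otimes\alpha)=\sigma\wedge d_y\alpha.
\]
By the formal Poincar\'e lemma, $e$ is an isomorphism onto the kernel of $d_y$. Together with Lemma \ref{lem:jets}, the same lemma shows that
\begin{equation}\label{eq:qis}
\fG_w\xrightarrow{\ e\ }\sA^{\bullet,\geq w+1}[w+1]\xleftarrow{\ q^*\ }\Omega_Y^{\geq w+1}[w+1]
\end{equation}
are quasi-isomorphisms. (Our shifts do not change the signs of differentials.)

The bundle $q^*\Omega^1_Y$ has a connection $\nabla^y$ which is $D$ along $S$ and for which the forms $d_yy^a$ are horizontal along $Y$. Let $R$ be its curvature.

\begin{lemma}\label{lem:anomaly}
We have $e(\kappa^{(1)})=-\frac14\Tr(R\wedge R)$. Consequently, \eqref{eq:qis} takes the class of $\kappa^{(1)}$ to $-\frac14\pont(Y)\in H^4(Y;\Omega^{\geq2})$.
\end{lemma}
\begin{proof}
For $f\in\sJ_0$ write $f_{ak}=\partial^2f/\partial y^a\partial y^k$, and let $(M_f)^b_k=\pi^{ab}f_{ak}$ be the Jacobian matrix of $X_f$. The term of \eqref{eq:wick} with two contractions gives
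\[
[f,g]_1=\tfrac12\pi^{ab}\pi^{kl}\,\partial(f_{ak})\,g_{bl}=-\tfrac12\Tr(d_yM_f\cdot M_g).
\]
Hence $d_y[f,g]_1=\frac12\Tr(d_yM_f\wedge d_yM_g)$. In coordinates on $S$ write $\theta=ds^\mu\,\theta_\mu$ and $M_\mu=M_{\theta_\mu}$. Then
\[
e(\kappa^{(1)})=\tfrac14\,ds^\mu\wedge ds^\nu\wedge\Tr(d_yM_\mu\wedge d_yM_\nu).
\]
The matrix of $\nabla^y$ in the basis $d_yy^a$ is $ds^\mu M_\mu$. Its curvature has no component of type $(2,0)$, because $D$ is flat. So $R=-ds^\mu\wedge d_yM_\mu$, and the first claim follows. The second follows from Lemma \ref{lem:chern}.
\end{proof}

\subsection{The stack of graded quantizations}
For an affine open $U\subset Y$, take the groupoid of graded chiral quantizations of $U$ and identify morphisms which agree modulo $\hbar^2$. Let $\CQ_Y$ be the associated stack.

By \cite[\S3.8]{Bre}, $\ECA_Y$ is the Picard stack of torsors under $\Omega^2_Y\to\Omega^{3,cl}_Y$. We identify this complex with the truncation $\fG^0_1\to\ker(D|_{\fG^1_1})$ by \eqref{eq:qis}, with $e$ replaced by $-e$. We also fix the convention that the torsor of solutions $x$ of $Dx+c=0$ has class $[c]$. These choices affect only the sign in the next statement.

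\begin{theorem}\label{thm:main}
Let $Y$ be a smooth symplectic variety.
\begin{enumerate}
\item $\CQ_Y$ is an $\ECA_Y$-torsor. Its class in $H^2(Y;\Omega^2\to\Omega^{3,cl})$ is $\frac14\pont(Y)=\frac12\ch_2(\Omega^1_Y)$.
\item If $Y$ has a chiral quantization, graded or not, then $\pont(Y)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The coefficient of $\hbar$ in $K(\eta)=0$ is
\begin{equation}\label{eq:first}
D\eta^{(1)}+\kappa^{(1)}=0.
\end{equation}
Its component of weight one proves (2), by Proposition \ref{prop:equiv} and Lemma \ref{lem:anomaly}.

Over an affine $U$, consider the groupoid of solutions $\eta^{(1)}\in\fG^1_1(U)$ of \eqref{eq:first}, in which $\zeta^{(1)}\in\fG^0_1(U)$ is a morphism from $\eta^{(1)}$ to $\eta^{(1)}-D\zeta^{(1)}$. Taking coefficients of $\hbar$ is a functor to this groupoid from that of graded flat elements. It is essentially surjective and full by Lemma \ref{lem:high}. By Lemma \ref{lem:poincare}(1), two gauge transformations induce the same map $\cV_\eta/\hbar^2\to\cV_{\eta'}/\hbar^2$ exactly when their coefficients $\zeta^{(1)}$ agree.

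Thus $\CQ_Y$ is the stack of solutions of \eqref{eq:first} in $\fG_1$. It is locally non-empty, since $\pont$ vanishes wherever $\Omega^1_Y$ is trivial. Hence it is an $\ECA_Y$-torsor, and Lemma \ref{lem:anomaly} gives its class.
\end{proof}

\subsection{Existence}

\begin{theorem}\label{thm:exist}
Suppose that one of the following holds:
\begin{enumerate}
\item $H^i(Y;\cE)=0$ for all $i\geq2$ and all vector bundles $\cE$ (for example, $Y$ is affine);
\item $Y$ is projective;
\item $\dim Y=2$.
\end{enumerate}
Then $Y$ has a chiral quantization if and only if $\pont(Y)=0$, and in that case it has a graded one.
\end{theorem}
\begin{proof}
Necessity is Theorem \ref{thm:main}(2). Suppose that $\pont(Y)=0$. In case (1), solve \eqref{eq:first} in $\fG^1_1(Y)$ by Lemma \ref{lem:anomaly} and apply Lemma \ref{lem:high}(1) to $\hbar\eta^{(1)}$.

In case (2), the real Chern classes $c_1(Y)$ and $c_2(Y)$ vanish. By a standard consequence of Yau's theorem \cite[Ch.~IV, \S4]{Ko}, $Y=A/\Gamma$, where $A$ is an abelian variety and $\Gamma$ is a finite group acting freely. The pull-back of $\omega$ is translation invariant and $\Gamma$ acts by affine maps. Hence the formal logarithm of $A$ descends to $Y$ and gives a Darboux trivialization. On $A$, in an invariant basis, $\theta$ is linear in $y$. So in any basis it has degree at most two, and \eqref{eq:wick} gives $\kappa=0$. Thus $\eta=0$ is flat.

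A smooth complete surface is projective. A surface which is not complete satisfies (1) by Lichtenbaum's theorem \cite{Kl}.
\end{proof}

\section{The period map}
In this section $Y$ is affine.

\subsection{The space of periods}
Choose a connection $\nabla$ on $\Omega^1_Y$, with curvature $c(\nabla)$, and put
\[
\Sigma(Y)=\bigl\{H\in\Omega^3(Y)\hh:\ dH=\tfrac14\Tr c(\nabla)^2\bigr\}\big/\,d\Omega^2(Y)\hh .
\]
This set is empty if $\pont(Y)\neq0$. Otherwise it is an affine space under $H^3_{dR}(Y)\hh$. The sets attached to different connections are identified by the Chern--Simons forms, which satisfy
\[
d\CS(\nabla,\nabla')=\Tr c(\nabla')^2-\Tr c(\nabla)^2.
\]
When $H$ does not depend on $\hbar$, the pair $(\nabla,H)$ is the datum used in \cite[\S3.5]{Bre} to construct a Courant extension of the Atiyah algebra of $\Omega^1_Y$ with the pairing $\frac12\Tr$.

\subsection{The periods of a flat connection}
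Let $S$ be $Y$ or $Y\times\mathbb A^1$. Let $\eta$ be flat, with weight components $\eta_w\in\hbar\fG^1_w(Y)\hh$. Put $\theta'=\theta+\eta_0$ and $D'=d+\ad_0\theta'$. In weights $0$ and $1$ the equation $K(\eta)=0$ reads
\begin{align}
d\theta'+\tfrac12[\theta',\theta']_0&=0,\label{eq:E0}\\
D'\eta_1+\tfrac\hbar2[\theta',\theta']_1&=0.\label{eq:E1}
\end{align}
Let $D'$ act on $\sA\hh$ by Lie derivatives. By \eqref{eq:E0}, $D'+d_y$ is a differential. The quotient by the differential ideal generated by the $y^a$ is a morphism of differential graded algebras
\[
\rho':\sA\hh\to\Omega^\bullet_S\hh,\qquad y^a\mapsto0,\qquad d_yy^a\mapsto-(D'y^a)|_{y=0}.
\]
Its reduction $\rho$ modulo $\hbar$ is restriction to the graph of $p$, so $\rho q^*=p^*$.

The form $\omega_y=q^*\omega$ has constant coefficients in the coordinates $y^a$ and is killed by $D'$ and $d_y$. Hence $\rho'\omega_y$ is closed.

Replace $D$ by $D'$ in the definition of $\nabla^y$, and call the resulting curvature $R'$. The calculation in Lemma \ref{lem:anomaly} and \eqref{eq:E1} give $(D'+d_y)e(\eta_1)=\frac\hbar4\Tr R'^2$. Applying $\rho'$, we obtain a connection $\nabla'$ on $p^*\Omega^1_Y\hh$, depending only on $\eta_0$, and a form
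\[
h=\hbar^{-1}\rho'e(\eta_1)\quad\text{with}\quad dh=\tfrac14\Tr c(\nabla')^2.
\]
Put $H=h-\frac14\CS(p^*\nabla,\nabla')$. For $S=Y$ we define
\[
\Per(\eta)=([\rho'\omega_y],[H])\in\bigl([\omega]+\hbar H^2_{dR}(Y)\hh\bigr)\times\Sigma(Y).
\]

\begin{lemma}
$\Per(\eta)$ depends only on the isomorphism class of $\cV_\eta$, and not on the Darboux trivialization.
\end{lemma}
\begin{proof}
For a flat element over $S=Y\times\mathbb A^1$, the differentials of $\rho'\omega_y$ and $H$ are pulled back from $Y$. By the homotopy formula, its restrictions to $t=0$ and $t=1$ have the same periods. A gauge transformation $\exp(\ad\zeta)$ is joined to the identity by $\exp(t\ad\zeta)$, which proves the first claim. Two Darboux trivializations are joined by one over $Y\times\mathbb A^1$ (Lemma \ref{lem:darboux}). Applying Proposition \ref{prop:equiv} to the latter proves the second claim.
\end{proof}

\subsection{Classification}

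\begin{theorem}\label{thm:period}
For a smooth affine symplectic variety $Y$, the map $\Per$ is a bijection from the set of isomorphism classes of chiral quantizations of $Y$ to
\[
\bigl([\omega]+\hbar H^2_{dR}(Y)\hh\bigr)\times\Sigma(Y).
\]
Isomorphism classes of graded chiral quantizations correspond bijectively to the pairs $([\omega],[H])$ with $H$ independent of $\hbar$.
\end{theorem}
\begin{proof}
Take $S=Y$. By \eqref{eq:qis} and $\rho q^*=\mathrm{id}$, the maps
\[
\rho e:\fG_w(Y)\to\Omega^{\geq w+1}(Y)[w+1],\qquad w=0,1,
\]
are quasi-isomorphisms. We treat the weights in turn.

\emph{Weight zero.} Suppose that two solutions of \eqref{eq:E0} differ by $\hbar^m\epsilon$ modulo $\hbar^{m+1}$. Then $D\epsilon=0$. By the formula for $\rho'(d_yy^a)$, their forms $\rho'\omega_y$ differ by $\hbar^m\rho e(\epsilon)$ modulo $\hbar^{m+1}$. If these forms are cohomologous, then $\epsilon=D\zeta$ with $\zeta\in\sF_0(Y)$, and $\exp(\hbar^m\ad\zeta)$ removes the difference at this order. Hence two flat elements with the same first period have the same $\eta_0$ after a gauge transformation.

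Conversely, let $\omega_\hbar\in\omega+\hbar\Omega^2(Y)\hh$ be closed, and take $\psi$ as in Lemma \ref{lem:darboux}(2). The flat connection $D'=\psi D\psi^{-1}$ preserves $\omega_y$. So it equals $D+\ad_0\eta_0$ for a solution $\eta_0$ of \eqref{eq:E0}. Since $\rho'\psi=\rho$, we have $\rho'\omega_y=\omega_\hbar$.

\emph{Weight one.} Fix $\eta_0$. The map
\[
\rho'e:(\fG_1(Y)\hh,D')\to\Omega^{\geq2}(Y)\hh[2]
\]
is a quasi-isomorphism, since it is one modulo $\hbar$. Hence $\eta_1\mapsto[H]$ is a bijection from the solutions of \eqref{eq:E1}, taken modulo $D'(\hbar\sF_1(Y)\hh)$, to $\Sigma(Y)$. For $\zeta$ of weight one, $\exp(\ad\zeta)$ fixes $\eta_0$ and changes $\eta_1$ by $-D'\zeta$.

\emph{Higher weights.} By Lemma \ref{lem:high}, each solution $(\eta_0,\eta_1)$ of \eqref{eq:E0} and \eqref{eq:E1} extends to a flat element, which is unique up to gauge transformation. With Proposition \ref{prop:equiv} this proves the first assertion.

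In the graded case $\eta_0=0$ and $\eta_1=\hbar\eta^{(1)}$. The last two steps apply with $\rho e$ in place of $\rho'e$.
\end{proof}

\begin{example}
The orbit of rank one idempotents in $\mathfrak{gl}_n$ is an affine symplectic variety. It is a twisted cotangent bundle of $\mathbb P^{n-1}$, so its class $\ch_2$ is $n$ times the square of the hyperplane class. For $n\geq3$ it has no chiral quantization.

A regular semisimple coadjoint orbit of a semisimple group has the cohomology of the flag variety. Here $\ch_2=\sum_{\alpha>0}\alpha^2=0$ and $H^3_{dR}=0$. Such an orbit has exactly one graded chiral quantization up to isomorphism.
\end{example}

\section{A secondary obstruction}
We shall make the Pontryagin class of a fourfold vanish by removing two surfaces. A quantization of the complement must then have nonzero residues along both surfaces, and these residues do not commute at the point where the surfaces meet.

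\subsection{Quantizations modulo $\hbar^2$}
Let $\cX=\bigoplus_w\cX_w$, where $\cX_w=\cT_Y\otimes\cJ_w$, be the graded sheaf of Lie algebras of derivations of $\cJ$ which commute with $\partial$. Define
\[
j:\Omega^2_Y\to\cX_1,\qquad j(B)(f)=-\iota_{X_f}B\quad(f\in\cO_Y).
\]
This is a split injection of vector bundles.

Let $\cG_Y$ be the stack of sheaves of vertex algebras over $\C[\hbar]/\hbar^2$, with a map to $\cJ$, which are locally isomorphic to the reduction of a chiral quantization. The automorphisms of an object are the maps $1+\hbar X$ with $X\in\cX$.

On a symplectic vector space, translation gives a Darboux trivialization in which $\theta$ is linear. Then $D_\hbar=D$ and $\kappa=0$. We denote the quantization given by $\eta=0$ by $\cV^{st}$.

\begin{lemma}\label{lem:gerbe}
\begin{enumerate}
\item $\cG_Y$ is an $\cX$-gerbe. Its class is $\pm\frac12j(\ch_2(\Omega_Y^1))$, where $\ch_2$ is taken in $H^2(Y;\Omega^2)$.
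\item Let $Y$ be open in a symplectic vector space, let $\cV$ be a chiral quantization of $Y$, and let $\gamma\in H^1(Y;\cX)$ be the class of the torsor of isomorphisms $\cV^{st}/\hbar^2\to\cV/\hbar^2$. Then $[\gamma,\gamma]=0$ in $H^2(Y;\cX)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sheaf $\sX=\bigoplus_w\cP(\cX_w)$ acts on $\sJ$ by derivations. The differential graded Lie algebra $\Omega^\bullet_S\otimes\sX$ is a resolution of $\cX$, and $\ad_0$ is a morphism to it from $(\fG,D,[\ ,\ ]_0)$. For $\alpha=\alpha_k\partial y^k\in\sJ_1$ and $f\in\sJ_0$ we have
\[
(\ad_0\alpha)(f)=\pi^{ab}\Bigl(\frac{\partial\alpha_k}{\partial y^a}-\frac{\partial\alpha_a}{\partial y^k}\Bigr)\frac{\partial f}{\partial y^b}\,\partial y^k=-\iota_{X_f}d_y\alpha .
\]
So $\ad_0=j\circ e$ on $\fG_1$.

Let $\nu\in\Omega^1_S\otimes\sX$ be a local solution of $D\nu+\ad_0\kappa^{(1)}=0$. Then $D_\hbar+\hbar\nu$ is a flat connection on $\sW/\hbar^2$ acting by derivations. Let $\cV(\nu)$ be its kernel. For flat $\eta$ we have $\cV(\ad_0\eta^{(1)})=\cV_\eta/\hbar^2$. For $X\in\sX$ the automorphism $1+\hbar X$ takes $\cV(\nu)$ to $\cV(\nu-DX)$, and any two solutions differ locally by some $DX$. Since chiral quantizations exist locally, $\cG_Y$ is a gerbe, and it is equivalent to the $\cX$-gerbe of solutions $\nu$. Now (1) follows from Lemma \ref{lem:anomaly}.

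In (2), write $\cV\cong\cV_\eta$ using the trivialization by translation. Then $\gamma=\pm[\ad_0\eta^{(1)}]$. The coefficient of $\hbar^2$ in $K(\eta)=0$ is $D\eta^{(2)}+\frac12[\eta^{(1)},\eta^{(1)}]_0=0$, and we apply $\ad_0$.
\end{proof}

\subsection{A hypertoric fourfold}
Let $(\C^*)^2$ act on $\C^4$, with coordinates $x_1,\dots,x_4$, by the weights
\[
(1,-1),\quad(1,-1),\quad(1,0),\quad(0,1).
\]
Let $\xi_1,\dots,\xi_4$ be the fibre coordinates on $T^*\C^4$. Let $\overline Y$ be the Hamiltonian reduction of $T^*\C^4$ at the zero level of the moment map, with stability character $(1,1)$. The semistable locus is
\[
\{x_4\neq0,\ (x_1,x_2,x_3)\neq0\}\ \cup\ \{x_3\neq0,\ (\xi_1,\xi_2,x_4)\neq0\},
\]
and the action on it is free. So $\overline Y$ is a smooth quasi-projective symplectic fourfold.

Setting $x_4=1$ on the first set and $x_3=1$ on the second, we see that $\overline Y$ is the union of two copies of $T^*\mathbb P^2$. They meet in $U=\mathbb A^4$, which has coordinates $x_1,x_2,\xi_1,\xi_2$ with $\{\xi_i,x_k\}=\delta_{ik}$. Let $Z_1$ and $Z_2$ be the two zero sections. In $U$ they are given by $\xi_1=\xi_2=0$ and by $x_1=x_2=0$, so they meet transversally in one point. Their normal bundles are isomorphic to $\Omega^1_{\mathbb P^2}$. Therefore
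\begin{equation}\label{eq:numbers}
Z_i\cdot Z_i=3,\qquad Z_1\cdot Z_2=1,\qquad\ch_2(\Omega^1_{\overline Y})\cdot Z_i=2\deg\ch_2(\Omega^1_{\mathbb P^2})=3.
\end{equation}
Put $Z=Z_1\cup Z_2$ and $Y=\overline Y\setminus Z$.

\begin{lemma}\label{lem:vanish}
$\pont(Y)=0$.
\end{lemma}
\begin{proof}
The complement $\overline Y\setminus U$ consists of two rank two vector bundles over $\mathbb P^1$. By the localization sequence, $CH^2(\overline Y)$ is generated by two elements. By \eqref{eq:numbers} the classes of $Z_1$ and $Z_2$ are linearly independent, so they span $CH^2(\overline Y)\otimes\mathbb Q$. Hence $CH^2(Y)\otimes\mathbb Q=0$. The lemma follows, since the cycle map to $H^4(Y;\Omega^{\geq2})$ is compatible with Chern classes.
\end{proof}

Let $\cl(Z_i)\in H^2_{Z_i}(\overline Y;\Omega^2)$ be the fundamental class of $Z_i$. On $U$ these classes are represented, up to sign, by
\[
B_1=\frac{d\xi_1\wedge d\xi_2}{\xi_1\xi_2},\qquad B_2=\frac{dx_1\wedge dx_2}{x_1x_2}.
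\]

\begin{lemma}\label{lem:local}
$H^2_Z(\overline Y;\cX_0)=0$, and $H^2_Z(\overline Y;\cX_1)$ is spanned by $j\cl(Z_1)$ and $j\cl(Z_2)$.
\end{lemma}
\begin{proof}
Let $\cE$ be a vector bundle. Since $Z_1\cap Z_2$ has codimension four, $H^2_Z(\overline Y;\cE)$ is the sum of the groups $H^2_{Z_i}(\overline Y;\cE)=H^0(\mathcal H^2_{Z_i}(\cE))$. Write $T$ for the tangent bundle of $Z_i=\mathbb P^2$. The sheaf $\mathcal H^2_{Z_i}(\cE)$ has an exhaustive increasing filtration with quotients
\[
\cE|_{Z_i}\otimes\cO(-3)\otimes\Sym^kT^\vee,\qquad k\geq0.
\]
We have $\cX_0|_{Z_i}=T\oplus T^\vee$ and $\cX_1|_{Z_i}\cong(T\oplus T^\vee)^{\otimes2}$. The bundle $T$ is stable of slope $3/2$, so in both cases the quotients are sums of semistable bundles. All summands have negative slope, and hence no sections, with one exception. This is $T\otimes T\otimes\cO(-3)\cong T\otimes T^\vee$, which occurs for $\cX_1$ and $k=0$ and has a one-dimensional space of sections. Finally, $j\cl(Z_i)\neq0$ because $j$ is split.
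\end{proof}

\begin{theorem}\label{thm:counter}
For every $m\geq0$, the quasi-projective symplectic variety $Y\times\mathbb A^{2m}$ has vanishing first Pontryagin class and admits no chiral quantization.
\end{theorem}
\begin{proof}
The class vanishes by Lemma \ref{lem:vanish}. Let $m=0$, and suppose that $\cV$ is a chiral quantization of $Y$. Then $\cV/\hbar^2$ trivializes $\cG_{\overline Y}$ outside $Z$. It therefore determines a lift $r\in H^2_Z(\overline Y;\cX)$ of the class of this gerbe. By Lemma \ref{lem:local},
\[
r_0=0,\qquad r_1=k_1\,j\cl(Z_1)+k_2\,j\cl(Z_2).
\]
As $j$ is split, Lemma \ref{lem:gerbe}(1) shows that $k_1\cl(Z_1)+k_2\cl(Z_2)$ is a nonzero multiple of $\ch_2$ in $H^2(\overline Y;\Omega^2)$. Pulling back to $Z_1$ and $Z_2$ and using \eqref{eq:numbers}, we get $3k_1+k_2=k_1+3k_2\neq0$. Hence $k_1=k_2\neq0$.

Put $U^\circ=U\setminus Z=(\mathbb A^2\setminus0)\times(\mathbb A^2\setminus0)$. Let $\gamma\in H^1(U^\circ;\cX)$ be the class attached to $\cV|_{U^\circ}$ in Lemma \ref{lem:gerbe}(2). Since $\cV^{st}$ is defined on all of $U$, the isomorphism $H^1(U^\circ;\cX)\cong H^2_Z(U;\cX)$ takes $\gamma$ to $\pm r|_U$. Thus
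\[
\gamma_0=0,\qquad\gamma_1=k_1(\pm b_1\pm b_2),
\]
where $b_1$ is the \v{C}ech class of $j(B_1)$ for the cover $\{\xi_1\neq0\},\{\xi_2\neq0\}$, and $b_2$ is that of $j(B_2)$ for the cover $\{x_1\neq0\},\{x_2\neq0\}$. Each cover has two members, so $[b_i,b_i]=0$. The component of weight two of $[\gamma,\gamma]$ is therefore $\pm2k_1^2[b_1,b_2]$.

The product of the two covers identifies $H^2(U^\circ;\cO)$ with the span of the Laurent monomials in which all four exponents are negative. In this description $[b_1,b_2]$ is represented, up to sign, by the commutator $[j(B_1),j(B_2)]$. We have
\[
j(B_1)(x_1)=\frac{\partial\xi_2}{\xi_1\xi_2},\qquad j(B_2)(x_1)=0,\qquad j(B_2)(\xi_2)=\frac{\partial x_1}{x_1x_2}.
\]
Hence
\[
[j(B_1),j(B_2)](x_1)=-\frac{\partial^2x_1}{x_1x_2\xi_1\xi_2}+(\text{terms quadratic in the first derivatives}).
\]
On $U$ the bundle $\cX_2$ is free, with a basis consisting of the monomials of weight two times the coordinate vector fields. One coefficient of the commutator in this basis is $-(x_1x_2\xi_1\xi_2)^{-1}$, which is nonzero in $H^2(U^\circ;\cO)$. So $[\gamma,\gamma]\neq0$, contradicting Lemma \ref{lem:gerbe}(2).

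For $m>0$, multiply all the varieties by $\mathbb A^{2m}$. This adds trivial summands to $\cX_0|_{Z_i}$, and the resulting new terms in the proof of Lemma \ref{lem:local} have negative slope on $\mathbb P^2$. Now $k_1$ and $k_2$ are functions on $\mathbb A^{2m}$. Pulling back to $Z_i\times\{t\}$ for each $t\in\mathbb A^{2m}$ shows that they equal the same nonzero constant. The rest of the proof is unchanged.
\end{proof}

\appendix
\section{Jets and characteristic classes}\label{app}
We use the notation of \ref{ss:darboux} and \ref{ss:low}.

\subsection{The jet resolution}

\begin{lemma}\label{lem:jets}
For a vector bundle $\cE$ on $Y$, the map $q^*:\cE\to(\Omega^\bullet_S\otimes\cP(\cE),D)$ is a quasi-isomorphism of complexes of sheaves on $Y$.
\end{lemma}
\begin{proof}
Over a small affine $U$ we may assume that $\cE=\cO$, that $U$ has \'etale coordinates $x$, and that $p^{-1}U=U\times\mathbb A^n$ with fibre coordinates $t$. Put $u=p^*x-q^*x$. Then $\cP(\cO)(U)=\cO(U)[t][[u]]$, where $\cO(U)$ is embedded by $q^*$. The differential $D$ is the $\cO(U)$-linear de Rham differential in $t$ and $u$, and the Poincar\'e lemma applies.
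\end{proof}

\subsection{The formal Darboux lemma}

\begin{lemma}\label{lem:darboux}
\begin{enumerate}
\item Darboux trivializations exist. Any two are the restrictions to $t=0,1$ of a Darboux trivialization over $S\times\mathbb A^1$.
\item Let $\omega_\hbar\in\omega+\hbar\Omega^2(Y)\hh$ be closed. There is a continuous automorphism $\psi\equiv\mathrm{id}\bmod\hbar$ of the $\cO_S\hh$-algebra $\cP(\cO_Y)\hh$ which preserves the ideal of the graph and takes $q^*\omega_\hbar$ to $q^*\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $S$ is affine, there is an algebra isomorphism $\cP(\cO_Y)\cong\widehat{\Sym}(p^*\Omega^1_Y)$ which is the identity on associated graded algebras. Contraction with the Euler field writes each $d_y$-closed $2$-form as $d_y\alpha$, with $\alpha$ vanishing to one order higher at $y=0$. The exponential of the vector field dual to $-\alpha$ removes this $2$-form to leading order. Induction on the degree in $y$ makes $q^*\omega$ constant, and induction on the order in $\hbar$ proves (2). Two Darboux trivializations differ by $\exp(v)$ for a symplectic vector field $v$ vanishing to second order, and $\exp(tv)$ joins them.
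\end{proof}

\subsection{The Pontryagin form}

\begin{lemma}\label{lem:chern}
The form $\Tr(R\wedge R)$ represents $q^*\pont(Y)$ in $H^4(Y;\sA^{\bullet,\geq2})$.
\end{lemma}
\begin{proof}
Consider families of connections on $q^*\Omega^1_Y$ which are defined over the members of an open cover of $Y$ and equal $D$ along $S$. Their curvatures, their differences and the covariant derivatives of the differences have coefficients in $\sA^{\bullet,\geq1}$. Every term of the \v{C}ech--de Rham Pontryagin cocycle \cite[Appendix A.3]{Bre} is the trace of a product of at least two such factors. So the cocycle takes values in $\sA^{\bullet,\geq2}$. Its class there is independent of the family, as one sees by passing to the union of two families. Pull-backs of local connections on $\Omega^1_Y$ give $q^*\pont(Y)$, and the single connection $\nabla^y$ gives $\Tr(R\wedge R)$.
\end{proof}

\begin{thebibliography}{CSYZ26}
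\bibitem[Ar12]{Ar} T.~Arakawa, A remark on the $C_2$-cofiniteness condition on vertex algebras, \textit{Math. Z.} \textbf{270} (2012), 559--575.
\bibitem[AFM26]{AFM} T.~Arakawa, A.~E.~V.~Ferrari, S.~M\"oller, Vertex superalgebras for hypertoric varieties and 3d abelian gauge theories, arXiv:2606.24708.
\bibitem[AKM15]{AKM} T.~Arakawa, T.~Kuwabara, F.~Malikov, Localization of affine W-algebras, \textit{Comm. Math. Phys.} \textbf{335} (2015), 143--182.
\bibitem[BDK09]{BDK} A.~Barakat, A.~De Sole, V.~Kac, Poisson vertex algebras in the theory of Hamiltonian equations, \textit{Jpn. J. Math.} \textbf{4} (2009), 141--252.
\bibitem[BD04]{BD} A.~Beilinson, V.~Drinfeld, \textit{Chiral algebras}, A.M.S. Colloquium Publications \textbf{51}, 2004.
\bibitem[BK04]{BK} R.~Bezrukavnikov, D.~Kaledin, Fedosov quantization in algebraic context, \textit{Mosc. Math. J.} \textbf{4} (2004), 559--592.
\bibitem[Br07]{Bre} P.~Bressler, The first Pontryagin class, \textit{Compos. Math.} \textbf{143} (2007), 1127--1163; numbering as in arXiv:math/0509563.
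\bibitem[BN26]{BN} D.~Butson, S.~Nair, On the deformation theory of chiral quantizations, arXiv:2606.27341.
\bibitem[CSYZ26]{CSYZ} I.~Coman, M.~Shim, M.~Yamazaki, Y.~Zhou, Chiralization of quiver varieties, arXiv:2606.23807.
\bibitem[DK13]{DK} A.~De Sole, V.~Kac, The variational Poisson cohomology, \textit{Jpn. J. Math.} \textbf{8} (2013), 1--145.
\bibitem[Fe94]{Fe} B.~Fedosov, A simple geometrical construction of deformation quantization, \textit{J. Differential Geom.} \textbf{40} (1994), 213--238.
\bibitem[GGW16]{GGW} V.~Gorbounov, O.~Gwilliam, B.~Williams, Chiral differential operators via Batalin--Vilkovisky quantization, arXiv:1610.09657.
\bibitem[GMS04]{GMS} V.~Gorbounov, F.~Malikov, V.~Schechtman, Gerbes of chiral differential operators II. Vertex algebroids, \textit{Invent. Math.} \textbf{155} (2004), 605--680.
\bibitem[Ka98]{Kac} V.~Kac, \textit{Vertex algebras for beginners}, 2nd ed., University Lecture Series \textbf{10}, A.M.S., 1998.
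\bibitem[Kh26]{Kh} A.~Z.~Khan, Failure of chiral formality, arXiv:2612.36115.
\bibitem[Kl67]{Kl} S.~Kleiman, On the vanishing of $H^n(X,F)$ for an $n$-dimensional variety, \textit{Proc. Amer. Math. Soc.} \textbf{18} (1967), 940--944.
\bibitem[Ko87]{Ko} S.~Kobayashi, \textit{Differential geometry of complex vector bundles}, Princeton University Press, 1987.
\bibitem[Ku17]{Ku} T.~Kuwabara, Vertex algebras associated with hypertoric varieties, arXiv:1706.02203.
\bibitem[MSV99]{MSV} F.~Malikov, V.~Schechtman, A.~Vaintrob, Chiral de Rham complex, \textit{Comm. Math. Phys.} \textbf{204} (1999), 439--473.
\bibitem[We89]{We} C.~Weibel, Homotopy algebraic $K$-theory, \textit{Contemp. Math.} \textbf{83} (1989), 461--488.
\end{thebibliography}

\end{document}
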